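\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,latexsym,theorem}
\usepackage{hyperref}

\title{An explicit polynomial hull with dense invertible group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theorembodyfont{\sl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\N{{\mathbb N}}
\def\D{{\mathbb D}}
\def\Re{{\rm Re}\,}
\def\ri{{\rm i}}
\def\vz{{\underline z}}
\def\va{{\underline a}}
\def\vv{{\underline v}}
\def\bidisk{{\overline{\D}^{\,2}}}
\newcommand{\ph}{\widehat}
\newcommand{\QED}{\hfill$\Box$}
\def\sskip{\vskip 0.3 cm\noindent}

\begin{document}

\maketitle

\begin{abstract}
Dales and Feinstein \cite{DF} found a compact set $X\subseteq\C^{\,2}$ for
which $P(X)$ has dense invertible group and proper Shilov boundary. We give a
short proof of their theorem, using one explicit recursion and the second
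derivative test. The same proof shows that the exponentials are dense, which
answers a question from their paper.
\end{abstract}

\section{Introduction}

Stolzenberg \cite{Stolz} discovered that a non-trivial polynomial hull need
not contain an analytic disk. Dawson and Feinstein \cite{DawsonFein} asked
whether a proper Shilov boundary is compatible with the stronger property of
having dense invertible group, and Dales and Feinstein \cite{DF} showed that it
is. Their set comes from a limit, in the Hausdorff metric, of inductively
chosen analytic varieties.

The shortest earlier proof that we know is Izzo's \cite[Theorem 4.1]{IzzoParts},
which uses a construction of Duval and Levenberg \cite{DL}. (That result is for
the ball; the bidisk is covered by \cite[Theorem 5.2]{IzzoSpaces} and
\cite[Corollary 1.3]{IzzoDoubly}.) There the Hausdorff limit is replaced by a
decreasing intersection of inverse images of half-planes. At each stage one
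shows that the part already discarded, together with a new variety, is
polynomially convex (\cite[Lemma 1.7.4]{Stout}), and then chooses a polynomial
separating this union from the base point. The hull is located by the maximum
principle on varieties, and invertibility follows by Gelfand theory once the
hull is known to miss the relevant zero sets.

We keep the decreasing half-plane conditions of Duval and Levenberg. From
\cite{DF} we take the idea of multiplying each new polynomial by an exponential
of the preceding function. What we add is the subtraction of a suitable
constant from this product. The construction then becomes a closed formula, and
a single inequality shows both that the sets decrease and that the polynomials
have logarithms. No convexity lemma or separation argument is needed, and
invertibility is checked without reference to the hull. We also prove the
required maximum principle by calculus, so that the theory of analytic
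varieties is not used.

Our notation is that of \cite{DF}; general background is in \cite{Gamelin}.
We write $\bidisk$ for the closed unit bidisk, $\partial\bidisk$ for its
topological boundary, $\vz=(z,w)$ for a point of $\C^{\,2}$, and $|f|_Y$ for
the supremum of $|f|$ on $Y$. For a non-empty compact set $Y\subseteq\C^{\,2}$,
the algebra $P(Y)$ consists of the uniform limits on $Y$ of polynomials, and
\[
\ph Y=\{\vz\in\C^{\,2}: |p(\vz)|\leq |p|_Y \mbox{ for every polynomial } p\}\,.
\]
A uniform algebra $A$ on $X$ is {\it natural\/} if each of its characters is
evaluation at a point of $X$. Its {\it Shilov boundary\/} $\Gamma_A$ is the
smallest closed set on which every member of $A$ attains its maximum modulus.
We say that $A$ has {\it dense invertibles\/} if its invertible group is dense,
and {\it dense exponentials\/} if the subgroup $\exp A=\{\exp h:h\in A\}$ is
dense.

The following form of the maximum principle is classical. Its proof below
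combines two familiar devices: a penalty term, and the second derivative
argument used for smooth $q$-plurisubharmonic functions (compare \cite{HM}).

\begin{proposition}\label{max}
Let $f$ and $p$ be entire functions on $\C^{\,2}$, and let $\va\in\bidisk$.
Then some $\vz\in\partial\bidisk$ satisfies $f(\vz)=f(\va)$ and
$|p(\vz)|\geq|p(\va)|$.
\end{proposition}
{\bf Proof}
For $k\in\N$, let $\vz_k$ be a point of $\bidisk$ at which
\[
u_k=|p|^2-k\,|f-f(\va)|^2+\frac{|z|^2+|w|^2}{k}
\]
is largest. The derivative of $f$ at $\vz_k$ is a complex-linear functional on
$\C^{\,2}$, and so it vanishes on some Euclidean unit vector $\vv$. Recall that
$\Delta|h|^2=4|h'|^2$ for an analytic function $h$ of one variable. Thus the
three terms of $u_k$ contribute, respectively, a non-negative number, $0$ and
$4/k$ to the Laplacian of $\zeta\mapsto u_k(\vz_k+\zeta\vv)$ at $\zeta=0$. A
Laplacian cannot be positive at a local maximum, so
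$\vz_k\in\partial\bidisk$.

Since $u_k(\vz_k)\geq u_k(\va)\geq|p(\va)|^2$, we have
\[
|p(\va)|^2+k\,|f(\vz_k)-f(\va)|^2\leq|p(\vz_k)|^2+2/k\,.
\]
The right-hand side is bounded, so $f(\vz_k)\to f(\va)$, and the limit of any
convergent subsequence of $(\vz_k)$ has both the required properties.
\QED
\sskip

Here is the theorem of Dales and Feinstein, with dense exponentials as an
additional conclusion.

\begin{theorem}\label{main}
There is a compact set $Y\subseteq\partial\bidisk$ with $(0,0)\in\ph Y$ for
which $P(Y)$ has dense exponentials, and hence dense invertibles. For
$X=\ph Y$, the algebra $A=P(X)$ has the same two density properties, is natural
on $X$, and satisfies $\Gamma_A\neq X$.
\end{theorem}
{\bf Proof}
List as $q_1,q_2,\dots$ the polynomials in $z$ and $w$ that have coefficients
in $\Q+\ri\Q$ and constant term $1$. Put $m_n=|q_n|_{\bidisk}\geq1$ and
$c_n=\log(1+m_n)>0$, and define entire functions by
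\begin{equation}\label{rec}
f_1=1\,,\qquad f_{n+1}=q_n\exp(c_nf_n)-m_n\,.
\end{equation}
By induction, $f_n(0,0)=1$ for all $n$. Consider the compact sets
\[
Y_n=\{\vz\in\partial\bidisk:\Re f_n(\vz)\geq0\}\,,\qquad
Y=\bigcap_{n=1}^\infty Y_n\,.
\]
At each point of $Y_{n+1}$ we have
\begin{equation}\label{key}
m_n\;\leq\;\Re\bigl(q_n\exp(c_nf_n)\bigr)\;\leq\;m_n\exp(c_n\,\Re f_n)\,.
\end{equation}
Comparing the outer terms gives $\Re f_n\geq0$ there, so $Y_{n+1}\subseteq Y_n$.

Let $p$ be a polynomial. The compact sets
$\{\vz\in Y_n:|p(\vz)|\geq|p(0,0)|\}$ decrease, and they are non-empty by
Proposition~\ref{max}, applied with $f=f_n$ and $\va=(0,0)$. They therefore
have a common point. Thus $Y\neq\emptyset$ and $|p(0,0)|\leq|p|_Y$, which
proves that $(0,0)\in\ph Y$.

Now regard all functions as restricted to $Y$. By (\ref{rec}), each $f_n$
belongs to $P(Y)$. Fix $n$, and put $g=q_n\exp(c_nf_n)$. By (\ref{key}),
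$\Re g\geq1$, so that, with $t=1/|g|_Y^{2}$,
\[
|1-tg|^2=1-2t\,\Re g+t^2|g|^2\leq1-t<1\,.
\]
Hence the series $-\sum_{j\geq1}(1-tg)^j/j$ converges in $P(Y)$ to a logarithm
of $tg$. It follows that every non-zero scalar multiple of
$q_n=g\exp(-c_nf_n)$ lies in $\exp P(Y)$. As $n$ varies, these multiples
include all polynomials with coefficients in $\Q+\ri\Q$ and non-zero constant
term, and so they are dense in $P(Y)$.

Finally, $|p|_X=|p|_Y$ for each polynomial $p$, so restriction is an isometric
isomorphism of $A$ onto $P(Y)$. Thus $A$ has dense exponentials and
$\Gamma_A\subseteq Y$, whereas $(0,0)\in X\setminus Y$. A character $\varphi$
of $A$ acts on polynomials as evaluation at $(\varphi(z),\varphi(w))$. Since
$\|\varphi\|=1$, this point lies in $X$, and so $A$ is natural.
\QED
\sskip
{\bf Remarks}
\begin{enumerate}
\item[(a)]
The hull is as explicit as $Y$ itself:
\[
X=\{\va\in\bidisk:\Re f_n(\va)\geq0 \mbox{ for all } n\in\N\}\,.
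\]
Indeed, the argument given for $(0,0)$ applies to any point of the right-hand
side. Conversely, $z$, $w$ and $\exp(-f_n)$ have modulus at most $1$ on $Y$,
and hence on $X$.
\item[(b)]
As in \cite{DF}, a dense set of functions have spectra with empty interior. If
$p$ is a polynomial with coefficients in $\Q+\ri\Q$, then $p-\lambda$ is
invertible in $A$ for every $\lambda\in\Q+\ri\Q$ other than $p(0,0)$. Taking
$p=z$ and $p=w$ shows that $X$ contains no analytic disk, which is
Stolzenberg's theorem.
\item[(c)]
The shape of the bidisk played no part. The proof works for any bounded open
neighbourhood of the origin in $\C^{\,d}$, where $d\geq2$. The restriction on
$d$ is used only to find the vector $\vv$ in Proposition~\ref{max}.
\end{enumerate}

\section{Exponentials and Gleason parts}

The second open question in \cite{DF} asks whether a uniform algebra with dense
exponentials can have proper Shilov boundary, and whether it can differ from
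the algebra of all continuous functions. Izzo \cite{IzzoDirichlet} settled the
latter point with an algebra whose Shilov boundary is its whole maximal ideal
space. Theorem~\ref{main} settles the former; we know of no earlier answer.

With hindsight, the original example also has dense exponentials. In the
notation of the arXiv version of \cite{DF}, the function $F_j$ is the product
of $p_j-a_j$ and an exponential, and $\Re F_j\geq1/2$ on the set constructed
there. So $p_j-a_j$ has a logarithm, as above. The remaining polynomials
$p-\zeta_i$ of that construction have logarithms because they have no zeros on
$\bidisk$, and the non-zero scalar multiples of all these polynomials are
dense.

Recall that points $x$ and $y$ lie in different {\it Gleason parts\/} if the
evaluations at $x$ and $y$ are at distance $2$ in the dual of the algebra. To
make every part a singleton, Dales and Feinstein passed from their example to a
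system of root extensions. Cole, Ghosh and Izzo \cite{CGI} obtained a
non-trivial hull in $\C^{\,3}$ with only one-point parts. In $\C^{\,2}$, Izzo
\cite{IzzoDoubly} obtained one such part off the Shilov boundary, and left open
whether all parts could be singletons. A standard argument, due to Cole
\cite{Cole}, shows that our set already has this property.

\begin{theorem}\label{parts}
Take $X$ and $A$ from Theorem~{\rm\ref{main}}. For each $x\in X$, the set
$\{x\}$ is a Gleason part, and the ideal $M_x=\{f\in A:f(x)=0\}$ satisfies
$\overline{M_x^2}=M_x$.
\end{theorem}
{\bf Proof}
Let $f\in M_x$ with $|f|_X<1$. Choose $h_j\in A$ such that $\exp h_j\to f$ and
$|\exp h_j|_X<1$. The functions $s_j=\exp(h_j/2)$ are bounded by $1$, and
$s_j(x)\to0$. Hence $(s_j-s_j(x))^2\to f$, which proves that
$\overline{M_x^2}=M_x$.

Given $y\in X\setminus\{x\}$, take such an $f$ with $f(y)\neq0$. For fixed
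$k\in\N$, as $j\to\infty$, the modulus of $\exp(h_j/k)$ tends to $0$ at $x$ and
to $|f(y)|^{1/k}$ at $y$. Choosing $j$ large for each $k$, and multiplying by
unimodular constants, we obtain $g_k$ in the unit ball of $A$ with
$g_k(x)\to0$ and $g_k(y)\to1$. For $0<r<1$, the functions
$(g_k-r)/(1-rg_k)$ also lie in the unit ball, and their values at $x$ and $y$
tend to $-r$ and $1$. Letting $r\to1$ shows that the two evaluations are at
distance $2$.
\QED

\section{Open questions}

We have not settled the following points about the sets $X$ and $Y$ of
Theorem~\ref{main}. The first two correspond to questions in \cite{DF}.

\begin{enumerate}
\item
For $x=(0,0)$, is $M_x^2=M_x$, without taking the closure?
\item
What is the covering dimension of $X$? If it exceeds $1$, then $C(X)$ fails to
have dense invertibles, although $P(X)$ has them.
\item
Can the recursion be modified so that, in addition, the real parts of the
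functions in $P(Y)$ are dense in the real continuous functions on $Y$? By the
proof of Theorem~\ref{parts}, this would give a Dirichlet algebra with proper
Shilov boundary and only one-point parts. The existence of such an algebra is a
question of Wermer, discussed in \cite{IzzoDirichlet}.
\end{enumerate}

\end{document}
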